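\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bepsilon}{\boldsymbol{\epsilon}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Pen}{\mathit{Pen}}

\newtheorem{theorem}{Theorem}
\newtheorem*{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf A SHORT PROOF OF THE RISK BOUND FOR MAP MODEL SELECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the risk bound of Abramovich \&
Grinshtein for MAP model selection in Gaussian linear regression. It consists
of a linear change of variables in a Gaussian integral and one application of
Jensen's inequality. The leading constant is explicit and there is no remainder
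term. A separate counting argument shows that, with other constants, the bound
holds for every prior on the model size. We then deduce the oracle inequality
and adaptive minimaxity for nearly-orthogonal designs.
\end{abstract}

\section{Introduction} \label{sec:intr}

Suppose that one observes
\begin{equation}
\by=X\bbeta+\bepsilon,\qquad \bepsilon\sim N(\mathbf{0},\sigma^2I_n),
\label{eq:model}
\end{equation}
with a fixed $n\times p$ design matrix $X$, a known noise level $\sigma$ and an
unknown $\bbeta\in\mathbb{R}^p$. No relation between $p$ and $n$ is imposed.
The aim is to estimate $\bmu=X\bbeta$ under quadratic loss. Each subset $M$ of
the predictors gives a least squares fit $X\hat{\bbeta}_M$, and a standard way
to choose among these fits is to solve
\begin{equation}
\|\by-X\hat{\bbeta}_M\|^2+\Pen(|M|)\rightarrow\min_M . \label{eq:pls}
\end{equation}
Linear penalties give the criteria of Akaike (1974), Schwarz (1978) and Foster
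\& George (1994). Abramovich \& Grinshtein (2010), cited below as AG, derived a
family of generally nonlinear penalties from a maximum {\em a posteriori} (MAP)
rule. Their main result (AG, Theorem 1) states that the risk of this rule is,
up to constants, at most the smallest sum of squared bias and penalty. All
their other upper bounds are deduced from it.

The proof in AG is a reduction. Following Abramovich, Grinshtein \& Pensky
(2007), it checks the hypotheses of Theorem 2 of Birg\'e \& Massart (2001), and
that theorem carries the probabilistic work. The simplest complete proof of the
Birg\'e--Massart bound known to us is the one in Giraud (2021, Theorem 2.2). It
enlarges each model by the direction of $\bmu$, splits a cross term with the
help of auxiliary parameters, applies Gaussian concentration to the projected
noise, and integrates the resulting tail bounds over all models. Exponential
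moments of quadratic forms are used for related purposes by Montuelle \& Le
Pennec (2018) and Belitser \& Nurushev (2019).

In this paper we prove the theorem of AG without any of the four steps just
listed. For a suitable combination of the loss and the residual sum of squares
of a model, the exponential moment can be computed exactly. It is the
reciprocal of a determinant and does not depend on $\bmu$. Summing over the
models and applying Jensen's inequality then gives the theorem.

The last step is not new. It is the minimum description length argument of
Barron \& Cover (1991), as developed by Zhang (2006) and Barron {\em et al.}
(2008). Chatterjee \& Barron (2014) applied it to $l_0$ penalties by
discretizing the coefficients and conditioning on a part of the sample. The
closest work is that of Gr\"unwald \& Mehta (2019), who bound the risk of a
general estimator in terms of a Shtarkov integral. The integral
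(\ref{eq:integral}) below is their integral for a least squares fit. Our
contribution is to observe that it is explicit, and that its value is small
enough to cover every penalty considered in the theorem of AG. We also show
that the assumption on the prior in that theorem can be dropped. We have not
found either result in the literature.

Section \ref{sec:MAP} recalls the MAP selector. The main risk bound, its
extension to arbitrary priors and the oracle inequality are stated in Section
\ref{sec:oracle}. Section \ref{sec:sparse} treats sparse coefficient vectors,
and Section \ref{sec:disc} offers some final comments. Proofs are collected in
the Appendix. The main one, in Section \ref{app:main}, is independent of the
others.

\section{MAP model selection procedure} \label{sec:MAP}

We keep the setting of AG. Let $r\geq1$ be the rank of $X$, and let every set
of $r$ columns be linearly independent. The candidate models are all subsets of
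fewer than $r$ predictors, together with a single saturated model of size $r$.
Write $H_M$ for the orthogonal projector onto the span of the columns in $M$,
with $H_\emptyset=0$. Thus $H_M$ has rank $|M|$, the least squares fit is
$X\hat{\bbeta}_M=H_M\by$, and its mean is $X\bbeta_M=H_M\bmu$.

Let $\pi(k)>0$, $k=0,\ldots,r$, be a prior distribution on the model size.
Dividing $\pi(k)$ equally among the models of size $k$ gives the weights
\[
q_M=\pi(|M|)\binom{p}{|M|}^{-1}\quad\text{if }|M|<r,
\qquad q_M=\pi(r)\quad\text{if }|M|=r,
\]
which sum to one. Under the $g$-prior of Zellner (1986) on the coefficients,
with variance ratio $\gamma>0$, the posterior mode $\hat M$ solves
(\ref{eq:pls}) with
\begin{equation}
\Pen(|M|)=2\sigma^2(1+1/\gamma)
\left\{\ln q_M^{-1}+\frac{|M|}{2}\ln(1+\gamma)\right\}. \label{eq:pen}
\end{equation}
We take (\ref{eq:pls}) and (\ref{eq:pen}) as the definition of $\hat M$, with
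ties resolved by any measurable rule. Expectations refer to (\ref{eq:model})
with $\bbeta$ fixed.

\section{Oracle inequality} \label{sec:oracle}

The best trade-off between squared bias and penalty is
\[
R(\bbeta)=\min_M\left\{\|X\bbeta_M-X\bbeta\|^2+\Pen(|M|)\right\}.
\]
In terms of the weights $q_M$, the condition that AG place on the prior reads
as follows.

\begin{assumption}[P]
Every model satisfies $q_M\leq e^{-c(\gamma)|M|}$, where
$c(\gamma)=8(\gamma+3/4)^2$.
\end{assumption}

\begin{theorem} \label{th:main}
Under Assumption (P), for all $\gamma>0$ and $\bbeta\in\mathbb{R}^p$,
\[
E\|X\hat{\bbeta}_{\hat M}-X\bbeta\|^2\leq 2(1+\gamma)\,R(\bbeta).
\]
\end{theorem}

Theorem 1 of AG asserts the bound $c_0(\gamma)R(\bbeta)+c_1(\gamma)\sigma^2$
under the same hypotheses, with unspecified constants. Theorem \ref{th:main} is
therefore their full statement, with $c_0(\gamma)=2(1+\gamma)$ and
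$c_1(\gamma)=0$.

Assumption (P) forces the saturated model to have a prior probability
exponentially small in $r$. It rules out, for instance, the uniform prior on
the model size. At the cost of a second argument and of different constants, it
can be removed altogether.

\begin{theorem} \label{th:any}
There exist $c_0(\gamma)$ and $c_1(\gamma)$, depending on $\gamma$ alone, such
that for every prior $\pi(\cdot)$ and every $\bbeta\in\mathbb{R}^p$,
\[
E\|X\hat{\bbeta}_{\hat M}-X\bbeta\|^2\leq
c_0(\gamma)R(\bbeta)+c_1(\gamma)\sigma^2 .
\]
\end{theorem}

The additional idea is that a model which fits the noise well has many slightly
larger supersets which fit it at least as well. A plain sum over all models
therefore overcounts, and the excess supplies the margin that Assumption (P)
would otherwise provide.

The comparison with the risk of an oracle (AG, Theorem 2) now follows. It is
stated without Assumption (P), as are the upper bounds of the next section.
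When (P) holds, these results need only Theorem \ref{th:main}.

\begin{theorem}[oracle inequality] \label{th:oracle}
Suppose that $\pi(k)\geq p^{-c\max(k,1)}$, $k=0,\ldots,r$, for some $c>0$. Then
\[
E\|X\hat{\bbeta}_{\hat M}-X\bbeta\|^2\leq C(\gamma,c)\ln p\,
\left(\min_M E\|X\hat{\bbeta}_M-X\bbeta\|^2+\sigma^2\right).
\]
\end{theorem}

\section{Risk bounds for sparse settings} \label{sec:sparse}

Let $\|\bbeta\|_0$ denote the number of nonzero coordinates of $\bbeta$. We
turn to the worst-case risk over the set $\|\bbeta\|_0\leq p_0$.

\begin{theorem} \label{th:upper}
Let $c>0$.
\begin{enumerate}
\item If $1\leq p_0<r$ and $\pi(p_0)\geq(p_0/(pe))^{cp_0}$, then
\[
\sup_{\|\bbeta\|_0\leq p_0}E\|X\hat{\bbeta}_{\hat M}-X\bbeta\|^2
\leq C(\gamma,c)\,\sigma^2p_0(\ln(p/p_0)+1).
\]
\item If $\pi(r)\geq e^{-cr}$, then
$E\|X\hat{\bbeta}_{\hat M}-X\bbeta\|^2\leq C(\gamma,c)\,\sigma^2r$ for all
$\bbeta$.
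\end{enumerate}
\end{theorem}

Together the two parts give the rate $\sigma^2\min(p_0(\ln(p/p_0)+1),r)$ of AG
(Theorem 3).

\begin{remark}
The statement in AG lists the condition on $\pi(r)$ only for $p_0=r$, but the
proof there uses it for every $p_0$, and it cannot be omitted. Take $n=r=2$,
$p_0=1$, $\pi(1)=\pi(2)=1/p$ and $\|X\bbeta\|^2=\sigma^2\ln p$. The empty model
is selected whenever $\|\by\|^2<2\sigma^2\ln(p-2)$. As $p\to\infty$ this event
has probability tending to one, so the risk is unbounded although $r=2$.
\end{remark}

For $1\leq k\leq r$, let $\phi_{min}[k]$ and $\phi_{max}[k]$ be the smallest
and the largest values of $\|X\bbeta\|^2/\|\bbeta\|^2$ over
$1\leq\|\bbeta\|_0\leq k$. Their ratio $\tau[k]=\phi_{min}[k]/\phi_{max}[k]$ is
at most one and does not increase with $k$. Denote the minimax risk by
\[
R^*(p_0)=\inf_{\hat{\by}}\sup_{\|\bbeta\|_0\leq p_0}E\|\hat{\by}-X\bbeta\|^2 .
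\]

\begin{theorem} \label{th:lower}
For $1\leq p_0\leq r$ one has $R^*(p_0)\geq\sigma^2p_0$. If $p_0\leq r/2$, then
also
\[
R^*(p_0)\geq C\sigma^2\tau[2p_0]\,p_0(\ln(p/p_0)+1)
\]
with an absolute constant $C>0$.
\end{theorem}

This contains Theorem 4 of AG. Similar bounds are due to Raskutti, Wainwright
\& Yu (2011) and Rigollet \& Tsybakov (2011). We include a proof in order to
keep the paper self-contained. In place of a packing lemma it uses the
classical prior with one spike in each block of coordinates (see Johnstone,
2019).

Theorem \ref{th:lower} shows that $R^*(p_0)$ is at least a constant multiple of
$\sigma^2\tau[r]\min(p_0(\ln(p/p_0)+1),r)$ for all $1\leq p_0\leq r$. Comparing
this with Theorem \ref{th:upper} gives the following.

\begin{corollary} \label{cor:minimax}
Suppose that $\pi(k)\geq(k/(pe))^{ck}$ for $1\leq k<r$ and that
$\pi(r)\geq e^{-cr}$. Then, simultaneously for $p_0=1,\ldots,r$,
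\[
\sup_{\|\bbeta\|_0\leq p_0}E\|X\hat{\bbeta}_{\hat M}-X\bbeta\|^2
\leq \frac{C(\gamma,c)}{\tau[r]}\,R^*(p_0).
\]
\end{corollary}

Hence the MAP selector is adaptively rate-minimax for the nearly-orthogonal
designs of AG, that is, when $\tau[r]$ stays away from zero. The uniform prior
$\pi(k)=1/(r+1)$ satisfies the conditions of the corollary with $c=1$, because
$(pe/k)^k\geq pe\geq r+1$ and $e^r\geq r+1$. It never satisfies Assumption (P).

\section{Concluding remarks} \label{sec:disc}

The proof of Theorem \ref{th:main} uses little about the MAP rule. For any
finite family of linear models with weights summing to one, it gives the
leading constant $1/(1-s)$ as soon as the penalty is at least $\sigma^2Q_s(M)$,
with $Q_s$ defined in (\ref{eq:Q}). This requires more than $2\sigma^2$ per
dimension, so we do not claim to recover the whole range of penalties in
Birg\'e \& Massart (2001). That range is not needed for the theorem of AG.

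Theorem \ref{th:any}, in contrast, uses the fact that the models are the
subsets of a set of predictors. It shows that upper bounds on $\pi(\cdot)$ are
unnecessary for this selector. We have not revisited the result of AG on
multicollinear designs (their Theorem 5). Its upper bound uses their Theorem 1
only through its statement, so either of our first two theorems can be
substituted there.

\section{Appendix}

Dividing $\by$ and $\bbeta$ by $\sigma$ does not change $\hat M$, so we take
$\sigma=1$. We write $x_+=\max(x,0)$.

\subsection{Proof of Theorem \ref{th:main}} \label{app:main}

Fix $0<s<1$ and put
\[
Z_M=\|\by-\bmu\|^2-\|\by-H_M\by\|^2,\qquad
W_M=Z_M+(1-s)\|H_M\by-\bmu\|^2 .
\]

\medskip\noindent{\sc Step 1}. {\em One model.} The identity
\[
(1-s)\|\bu\|^2+s\|\bv\|^2-s(1-s)\|\bu-\bv\|^2=\|(1-s)\bu+s\bv\|^2,
\]
with $\bu=\by-\bmu$ and $\bv=\by-H_M\by$, says that
\[
\|\by-\bmu\|^2-sW_M=\|(I_n-sH_M)\by-(1-s)\bmu\|^2 .
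\]
Let $f$ be the standard normal density on $\mathbb{R}^n$. Since $\by$ has
density $f(\by-\bmu)$, a linear change of variables gives
\begin{equation}
Ee^{sW_M/2}=\int f\bigl((I_n-sH_M)\by-(1-s)\bmu\bigr)\,d\by
=\frac{1}{\det(I_n-sH_M)}=(1-s)^{-|M|}. \label{eq:integral}
\end{equation}

\medskip\noindent{\sc Step 2}. {\em All models.} Set
\begin{equation}
Q_s(M)=\frac{2}{s}\left\{\ln q_M^{-1}+|M|\ln\frac{1}{1-s}\right\}. \label{eq:Q}
\end{equation}
By Jensen's inequality and (\ref{eq:integral}),
\[
\exp\left\{\frac{s}{2}E\bigl(W_{\hat M}-Q_s(\hat M)\bigr)\right\}
\leq\sum_M E\exp\left\{\frac{s}{2}\bigl(W_M-Q_s(M)\bigr)\right\}
=\sum_Mq_M=1 .
\]
In other words,
\begin{equation}
(1-s)\,E\|H_{\hat M}\by-\bmu\|^2\leq E\bigl(Q_s(\hat M)-Z_{\hat M}\bigr).
\label{eq:key}
\end{equation}

\medskip\noindent{\sc Step 3}. {\em The MAP penalty.} The model $\hat M$
minimizes $\Pen(|M|)-Z_M$, and $EZ_M=|M|-\|H_M\bmu-\bmu\|^2$. Therefore
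\begin{equation}
E\bigl(\Pen(|\hat M|)-Z_{\hat M}\bigr)
\leq\min_ME\bigl(\Pen(|M|)-Z_M\bigr)\leq R(\bbeta). \label{eq:min}
\end{equation}
Now take $s=(\gamma+1/2)/(\gamma+1)$, so that $1/(1-s)=2(1+\gamma)$. By
(\ref{eq:pen}) and Assumption (P),
\[
\frac{s}{2}\Pen(|M|)\geq\left(1+\frac{1}{2\gamma}\right)\ln q_M^{-1}
\geq\ln q_M^{-1}+\frac{c(\gamma)}{2\gamma}|M| .
\]
Since $c(\gamma)/(2\gamma)\geq2(1+\gamma)\geq\ln\frac{1}{1-s}$, this means that
$\Pen(|M|)\geq Q_s(M)$. The theorem follows from (\ref{eq:key}) and
(\ref{eq:min}). \hfill$\Box$

\subsection{Proof of Theorem \ref{th:any}}

Inequalities (\ref{eq:key}) and (\ref{eq:min}) were obtained without Assumption
(P). Define
\[
a=\frac{\gamma}{1+\gamma},\qquad
\kappa=\frac{1}{a}\ln\frac{1}{1-a}>1,\qquad
\delta=\min\left(\frac{\kappa-1}{4},\;\frac{1}{e\sqrt{1+\gamma}}\right)\in(0,1).
\]
Then $\Pen(|M|)=(2/a)\ln q_M^{-1}+\kappa|M|$ and $Q_a(M)=\Pen(|M|)+\kappa|M|$.
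Put $V_M=Z_M-\Pen(|M|)+\delta|M|$. From (\ref{eq:key}) with $s=a$ and from
(\ref{eq:min}),
\begin{equation}
E\|H_{\hat M}\by-\bmu\|^2\leq(1+\gamma)\bigl(R(\bbeta)+\kappa E|\hat M|\bigr),
\qquad
\delta E|\hat M|\leq R(\bbeta)+EV_{\hat M}. \label{eq:reduce}
\end{equation}
It remains to bound $EV_{\hat M}$ in terms of $\gamma$ alone.

Define $H_A$ and $Z_A$ as before for an arbitrary set $A$ of predictors. Adding
predictors cannot increase the residual sum of squares, so $Z_M\leq Z_A$
whenever $M\subset A$. With $\bb=\bmu-H_A\bmu$ we have
\[
Z_A=\|H_A\bepsilon\|^2-2\bb'\bepsilon-\|\bb\|^2 .
\]
The first term is chi-square with at most $|A|$ degrees of freedom. It is
independent of the second because $H_A\bb=\mathbf{0}$. Hence
\begin{equation}
Ee^{aZ_A/2}\leq(1-a)^{-|A|/2}e^{-a(1-a)\|\bb\|^2/2}\leq(1+\gamma)^{|A|/2}.
\label{eq:mgf}
\end{equation}

\medskip\noindent{\sc Case 1}. {\em Models of size $k\leq r/(1+\delta)$.}
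Let $j=\lfloor\delta k\rfloor$, and note that $k<r$ and $k+j\leq p$. A model of
size $k$ has $\binom{p-k}{j}$ supersets of size $k+j$, so
\[
\max_{|M|=k}e^{aZ_M/2}\leq\binom{p-k}{j}^{-1}\sum_{|A|=k+j}e^{aZ_A/2}.
\]
We take expectations by (\ref{eq:mgf}) and use
\[
\binom{p}{k+j}\binom{k+j}{j}=\binom{p}{k}\binom{p-k}{j},\qquad
e^{-a\Pen(k)/2}=\pi(k)\binom{p}{k}^{-1}(1+\gamma)^{-k/2}.
\]
Moreover $\binom{k+j}{j}\geq\delta^{-j}$. This is trivial for $j=0$ and follows
from $\binom{k+j}{j}\geq(k/j)^j$ otherwise. Thus
\[
E\max_{|M|=k}e^{aV_M/2}
\leq\pi(k)\,e^{a\delta k/2}\,(1+\gamma)^{j/2}\binom{k+j}{j}^{-1}
\leq\pi(k)\,e^{\delta k-j}\leq e\,\pi(k).
\]
Summing over $k$ and using $x_+\leq e^{x-1}$, we find that the maximum of
$(V_M)_+$ over these models has expectation at most $2/a$.

\medskip\noindent{\sc Case 2}. {\em Models of size $k>r/(1+\delta)$.}
If $A$ is the set of all predictors, then $\bb=\mathbf{0}$ and $T=Z_A$ is
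chi-square with $r$ degrees of freedom. We have $Z_M\leq T$,
$\Pen(k)\geq\kappa k$ and $\kappa-\delta\geq1+3\delta\geq(1+\delta)^2$. Hence
$V_M\leq T-(1+\delta)r$. Since $(x-t)_+\leq x^2/(4t)$ for $t>0$, the maximum of
$(V_M)_+$ over these models has expectation at most
\[
E(T-r-\delta r)_+\leq\frac{\mathrm{Var}(T)}{4\delta r}=\frac{1}{2\delta}.
\]

\medskip
The two cases give $EV_{\hat M}\leq2/a+1/(2\delta)$. By (\ref{eq:reduce}), the
theorem holds with
\[
c_0(\gamma)=(1+\gamma)\left(1+\frac{\kappa}{\delta}\right),\qquad
c_1(\gamma)=(1+\gamma)\frac{\kappa}{\delta}
\left(\frac{2}{a}+\frac{1}{2\delta}\right).
\]
\hfill$\Box$

\subsection{Proof of Theorem \ref{th:oracle}}

The hypothesis on $\pi(\cdot)$ forces $p\geq2$. Since $\binom{p}{k}\leq p^k$,
it also gives $\ln q_M^{-1}\leq(c+1)(|M|+1)\ln p$. Therefore
$\Pen(|M|)\leq C(\gamma,c)(|M|+1)\ln p$. Insert this into Theorem \ref{th:main}
or \ref{th:any}, and use $E\|H_M\by-\bmu\|^2=\|H_M\bmu-\bmu\|^2+|M|$.
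\hfill$\Box$

\subsection{Proof of Theorem \ref{th:upper}}

In part 1, a model of size $p_0$ that contains the support of $\bbeta$ has no
bias. Since $\binom{p}{p_0}\leq(pe/p_0)^{p_0}$, we get
$R(\bbeta)\leq\Pen(p_0)\leq C(\gamma,c)\,p_0\ln(pe/p_0)$. In part 2, the
saturated model has no bias, so $R(\bbeta)\leq\Pen(r)\leq C(\gamma,c)\,r$. In
both cases apply Theorem \ref{th:main} or \ref{th:any}. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:lower}}

The minimax risk is at least the Bayes risk under any prior on the set
$\|\bbeta\|_0\leq p_0$. For a fixed model $M$ of size $p_0$, the prior
$\bmu\sim N(\mathbf{0},tH_M)$ has Bayes risk $p_0t/(1+t)$. Letting $t\to\infty$
proves the first claim.

Now let $p_0\leq r/2$, so that $m=\lfloor p/p_0\rfloor\geq2$. Fix $p_0$
disjoint blocks of $m$ coordinates each, and let
$h^2=\ln m/(2\phi_{max}[2p_0])$. Let ${\cal B}$ be the set of vectors with
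exactly one entry equal to $h$ in each block and zeros elsewhere. Draw $\bbeta$
uniformly from ${\cal B}$. Given an estimator $\hat{\by}$, choose
$\tilde{\bbeta}\in{\cal B}$ with $X\tilde{\bbeta}$ closest to $\hat{\by}$. If
$\tilde{\bbeta}$ and $\bbeta$ disagree in $N$ blocks, then
\begin{equation}
4\|\hat{\by}-X\bbeta\|^2\geq\|X(\tilde{\bbeta}-\bbeta)\|^2
\geq2h^2\phi_{min}[2p_0]\,N=\tau[2p_0]\,N\ln m. \label{eq:blocks}
\end{equation}

Fix one block, condition on the entries of $\bbeta$ outside it, and subtract
their contribution from $\by$. What remains has distribution $N(hX_J,I_n)$,
where $X_J$ is a uniformly chosen column of the block. Let $\Lambda_j$ be the
likelihood ratio of $N(hX_j,I_n)$ to $N(\mathbf{0},I_n)$, and let $E_0$ denote
expectation under the latter. Then
$E_0\Lambda_j^2=\exp(h^2\|X_j\|^2)\leq\sqrt m$. Any rule therefore identifies
$J$ with probability at most
\[
\frac1m E_0\max_j\Lambda_j
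\leq\frac1m\Bigl(\sum_jE_0\Lambda_j^2\Bigr)^{1/2}\leq m^{-1/4}\leq2^{-1/4}.
\]
It follows that $EN\geq(1-2^{-1/4})p_0$. Finally, $ep/p_0\leq e(m+1)\leq m^4$,
so $\ln m\geq(\ln(p/p_0)+1)/4$. Taking expectations in (\ref{eq:blocks}) proves
the second claim. \hfill$\Box$

\end{document}
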